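# Sharp tails for the cover time of the binary tree

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine both tails of the cover time of the binary tree. The left tail of the limit law is doubly exponential, and we find it up to a factor $1+o(1)$. For finite trees we find the logarithmic asymptotics of lower deviations and the exact asymptotics of upper deviations, uniformly from the fluctuation scale to the large deviation scale.

## 1. Introduction

Let $\mathcal T_L$ be the binary tree with levels $0,\dots,L$ and an extra root $\rho$ attached to its top vertex. Let $C_L$ be the number of steps that simple random walk from $\rho$ needs to visit every vertex. Put
$$c=\sqrt{2\log 2},\qquad m_L=cL-c^{-1}\log L,\qquad Y_L=\sqrt{C_L/2^{L+1}}-m_L .$$
The letters $K,\kappa$ denote positive constants that may change from line to line.

### Previous results

Belius, Rosen and Zeitouni [BRZ, Theorem 1.3], improving on Aldous, Bramson–Zeitouni and Ding–Zeitouni, proved that $Y_L$ is tight. In the limit $L\to\infty$ they obtained, for $x\ge1$,
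$$P(Y_L>x)\asymp xe^{-cx},\qquad P(Y_L\le -x)\le e^{-\kappa x}.$$
They describe the second bound as rough, and note that such left tails need not be exponential.

Cortines, Louidor and Saglietti [CLS] and Dembo, Rosen and Zeitouni [DRZ] then proved convergence in law of $Y_L$. For the cover time measured by local time or excursions at the root, they also obtained a right tail $\sim Kxe^{-cx}$, when $L\to\infty$ first and then $x\to\infty$.

For $x$ growing with $L$ there are general exponential concentration bounds [Z], and covering in linear time is exponentially unlikely [BGM]. On the two-dimensional torus, lower large deviations are known in the form $\exp(-n^{a+o(1)})$ [CGPV]. To my knowledge, neither the order of the logarithm of the left tail nor exact upper deviation asymptotics were known for $C_L$.

### New results

**Theorem 1 (left tail of the limit law).** There is a $C^2$ function $W:\mathbb R\to(0,\infty)$ with $W''>0$ and $W(x+c)=2W(x)$ such that
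$$\lim_{L\to\infty}P(Y_L\le -x)=(2+o(1))\sqrt{W''(x)}\;e^{-W(x)}\qquad(x\to\infty).$$

Thus $W(x)=\psi(x)e^{cx/2}$ with $\psi$ positive and $c$-periodic, and the prefactor has order $e^{cx/4}$.

**Theorem 2 (lower deviations).** Write $s=m_L-x$. As $\min(x,s)\to\infty$,
$$-\log P(Y_L\le -x)\sim W\big(x+c^{-1}\log(cL/s)\big).$$
Moreover, uniformly for large $L$ and $\sqrt2\le s\le m_L$,
$$-\log P(C_L\le 2^{L+1}s^2)\asymp 2^L s^{-1/2}e^{-cs/2}.$$

The endpoint $s=\sqrt2$ corresponds to a depth-first traversal. The second statement therefore covers the whole range from the fastest covering to the typical one.

**Theorem 3 (upper deviations).** There are a continuous function $\theta:(0,\infty)\to(0,1)$ and a constant $\alpha\in(0,\infty)$, with $\theta(d)\sim\alpha d$ as $d\downarrow0$, such that the following holds. For each fixed $\eta$, as $x\to\infty$ with $x\le\eta L$,
$$P(Y_L>x)\sim\theta(x/L)\,2^L\exp\Big(-\frac{(m_L+x)^2}{2(L-1)}\Big).$$
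In particular, for $1\ll x\ll L$,
$$P(Y_L>x)\sim\frac\alpha2\,x\exp\Big(-cx-\frac{x^2}{2L}+\frac{x\log L}{cL}\Big).$$

These results sharpen all three estimates of [BRZ, Theorem 1.3]. Theorems 1 and 2 use the known limit law. Theorem 3 uses neither the limit law nor barrier estimates. We do not determine whether $\psi$ is constant.

### Related ideas

For Gaussian branching random walk, Roy [R] proved doubly exponential bounds in a zero-sum model, and Fels, Hartung and Louidor [FHL] found a log-periodic term in the hard wall problem. Precise upper deviations for branching random walks are obtained in [L, CL]. These results do not apply to cover times.

The splitting into independent pieces in Section 5 follows the idea of [CGPV, R]. Section 3 combines a Feynman–Kac formula in the spirit of Bramson [B] with two classical tools: time inversion and the Bessel-3 change of measure.

## 2. Proof of Theorem 1

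We use Prékopa's theorem that marginals of log-concave functions are log-concave. We also use these standard facts about log-concave laws on $\mathbb R$ (see [SW, CS]).

* Such a law is a point mass or has a density. It has exponential tails, and its $p$-th absolute central moment is at most $K_p\operatorname{Var}^{p/2}$.
* The class is weakly closed. Within it, weak convergence implies convergence of moments. If the limit is a nondegenerate Gaussian, the densities converge uniformly.

### 2.1 A functional equation

Let $(g_u)$ be the binary branching random walk with standard Gaussian steps, and let $\bar g_k$ be its average over level $k$. By [DRZ, Theorem 1.1 and Lemma 1.3]:

* $\bar g_k$ converges a.s. to a standard Gaussian $\bar g$.
* The derivative martingale converges to some $X\in(0,\infty)$, and $X'=e^{c\bar g}X$ is independent of $\bar g$.
* $Y_L\Rightarrow Y$, where for some $\alpha_*>0$,
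$$f(x):=P(Y\le-x)=E\exp(-\alpha_*X'e^{cx}).$$

By Aïdékon and Shi [AS], there is a constant $K_0>0$ such that
$$X=\lim_k K_0\sqrt k\sum_{|u|=k}e^{-c(ck+g_u)}\quad\text{in probability.}$$
So $f(x)$ is the limit of $E\exp(-\alpha_*K_0\sqrt k\sum_{|u|=k} e^{c(x-ck-g_u+\bar g_k)})$. By Prékopa's theorem, $f$ is log-concave.

Split at the first generation, whose steps are $g_1,g_2$. This gives $X=\sum_ie^{-c(c+g_i)}X^{(i)}$ and $\bar g=\frac12\sum_i(g_i+\bar g^{(i)})$. Hence
$$X'=e^{-c^2}\big(e^{-cG}X'^{(1)}+e^{cG}X'^{(2)}\big),\qquad G=\tfrac12\big(g_1+\bar g^{(1)}-g_2-\bar g^{(2)}\big).$$
Here $G$ is standard Gaussian and $G,X'^{(1)},X'^{(2)}$ are independent. Therefore
$$f(x+c)=E[f(x+G)f(x-G)].\tag{1}$$

Log-concavity gives $f(x+c)\le f(x)^2$, so $f$ decays faster than any exponential. For $h>0$ we may define
$$\Lambda(h)=\log\int e^{hx}f(x)\,dx,\qquad \mu_h(dx)=e^{hx-\Lambda(h)}f(x)\,dx .$$
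The law $\mu_h$ is log-concave, with mean $\Lambda'(h)$ and variance $\Lambda''(h)$.

For a law $\nu$, take independent $\xi_1,\xi_2$ of law $\nu$ and put $Z(\nu)=Ee^{-(\xi_1-\xi_2)^2/8}$. Let $T\nu$ be the law of $(\xi_1+\xi_2)/2$ under the weight $e^{-(\xi_1-\xi_2)^2/8}/Z(\nu)$. The map $T$ is weakly continuous and preserves log-concavity.

Multiply (1) by $e^{2h(x+c)}$ and change variables to $\xi_{1,2}=x\pm G$. This shows that $\mu_{2h}$ is $T\mu_h$ translated by $c$, and that
$$\Lambda(2h)=2\Lambda(h)+2ch-\log\sqrt{8\pi}+\log Z(\mu_h).\tag{2}$$

### 2.2 The iterates of $T$ concentrate

Let $\nu$ have variance $\sigma^2$. By induction, $T^k\nu$ is the law of the mean $\bar\xi$ of $2^k$ independent samples from $\nu$, reweighted by $e^{-H_k}$. Here $8H_k$ is the sum, over all dyadic blocks of indices, of the squared difference between the means of the two halves of the block. We have
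$$EH_k=\sum_{j=1}^k2^{k-j}\,2^{-j-1}\sigma^2\le2^k\sigma^2/6.$$
Jensen's inequality gives $Ee^{-H_k}\ge e^{-2^k\sigma^2/6}$. Since $H_k\ge 0$, it follows that
$$T^k\nu\le e^{2^k\sigma^2/6}\,P(\bar\xi\in\cdot),\qquad \|T^k\nu-P(\bar\xi\in\cdot)\|_{TV}\le2^k\sigma^2/6.\tag{3}$$

**Lemma 4.** If $\nu$ is log-concave, then $\liminf_k\operatorname{Var}(T^k\nu)=0$.

*Proof.* Let $I_\nu$ be the Cramér rate function of $\nu$. By (3) and Chernoff's bound, $(T^k\nu)$ is tight, and all its limit points are supported in the compact interval
$$J_\nu=\{I_\nu\le\operatorname{Var}(\nu)/6\}.$$
The set $\Omega$ of these limit points is nonempty and compact. It consists of log-concave laws, and $T\Omega\subset\Omega$.

The diameter of the support is lower semicontinuous, so some $\omega\in\Omega$ minimizes it. Suppose $\omega$ has support $[a,b]$ with $a<b$. Then $\omega$ has no atoms, so $I_\omega=\infty$ outside $(a,b)$. Thus $J_\omega$ is a compact subset of $(a,b)$. Any limit point of $(T^k\omega)$ lies in $\Omega$ and is supported in $J_\omega$, which contradicts minimality. So $\omega$ is a point mass, and the variances tend to zero along a subsequence. ∎

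Now use $0\le1-e^{-(\xi_1-\xi_2)^2/8}\le(\xi_1-\xi_2)^2/8$ and the moment bounds for log-concave laws. For bounded $\sigma^2=\Lambda''(h)$ they give
$$\log Z(\mu_h)=O(\sigma^2),\quad \Lambda'(2h)=\Lambda'(h)+c+O(\sigma^3),\quad \Lambda''(2h)=\tfrac12\sigma^2\big(1+O(\sigma^2)\big).\tag{4}$$
In particular, there is $\varepsilon_0>0$ such that $\Lambda''(h)<\varepsilon_0$ implies $\Lambda''(2h)\le\frac23\Lambda''(h)$.

The relatively open sets $\{h\in[1,2]:\Lambda''(2^kh)<\varepsilon_0\}$ increase with $k$ and, by Lemma 4, cover $[1,2]$. So one of them equals $[1,2]$, and $\Lambda''(2^kh)$ decays geometrically, uniformly in $h\in[1,2]$. The product of the error factors in (4) therefore converges, and
$$\Lambda''(h)\asymp1/h\qquad(h\ge1).\tag{5}$$

### 2.3 The function $W$ and the saddle point

Put $\Lambda_k(h)=2^{-k}\big(\Lambda(2^kh)-\log\sqrt{8\pi}\big)-kch$. By (2), (4) and (5), when $2^kh\ge1$,
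$$\Lambda_{k+1}-\Lambda_k=O(4^{-k}/h),\quad \Lambda_{k+1}'-\Lambda_k'=O\big((2^kh)^{-3/2}\big),\quad \Lambda''_{k+1}/\Lambda''_k=1+O(2^{-k}/h).$$
So $\Lambda_k$ converges in $C^2_{\rm loc}(0,\infty)$ to a function $\Lambda_\infty$ with $\Lambda_\infty''>0$. As $h\to\infty$,
$$\Lambda=\Lambda_\infty+\log\sqrt{8\pi}+O(1/h),\qquad\Lambda'=\Lambda_\infty'+O(h^{-3/2}),\qquad\Lambda''\sim\Lambda_\infty''.\tag{6}$$

From $\Lambda_k(2h)=2\Lambda_{k+1}(h)+2ch$ we get $\Lambda_\infty(2h)=2\Lambda_\infty(h)+2ch$. Hence $\Lambda_\infty'(2h)=\Lambda_\infty'(h)+c$, and $\Lambda_\infty'$ is a $C^1$ diffeomorphism of $(0,\infty)$ onto $\mathbb R$. Define
$$W(x)=\sup_{h>0}\,\big(hx-\Lambda_\infty(h)\big).$$
At $x=\Lambda_\infty'(h)$ we have $W'(x)=h$ and $W''(x)=1/\Lambda_\infty''(h)$. Also $W(x+c)=2W(x)$, and so $W>0$ because $W$ is strictly increasing.

Let $h\to\infty$, choose $k$ with $2^k\asymp h^{1/3}$, and apply (3) to $\nu=\mu_{h/2^k}$. By (5), a translate of $\mu_h$ is within total variation distance $O(h^{-1/3})$ of the law of a mean of $2^k$ i.i.d. log-concave variables. By the Berry–Esseen theorem, $\mu_h$ is asymptotically Gaussian. By log-concavity, its standardized density converges uniformly to the standard Gaussian density.

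Take $h=W'(x)$. By (5) and (6), $x$ lies $o(1)$ standard deviations from the mean of $\mu_h$. Thus
$$f(x)\sim\frac{e^{\Lambda(h)-hx}}{\sqrt{2\pi\Lambda''(h)}}\sim\sqrt{8\pi}\,e^{-W(x)}\sqrt{\frac{W''(x)}{2\pi}} .$$
This is Theorem 1. ∎

## 3. The upper tail at fixed local time

### 3.1 Excursions

Give the walk a continuous clock in which it crosses each incident edge at rate one. Local time means occupation time in this clock. Lengths and $C_L$ always count steps.

Indexed by local time at $\rho$, the excursions from $\rho$ form a Poisson process of intensity $du\otimes\mathbf n$, where $\mathbf n$ is the law of one excursion. We use the following notation.

* $D(u)$ is the total length of the excursions up to local time $u$.
* $\mathcal U_u$ is the set of level-$L$ leaves that these excursions miss.
* $U_L=\inf\{u:\mathcal U_u=\emptyset\}$.
* $N=L+1$, and $w$ is a fixed level-$L$ leaf. By gambler's ruin, $\mathbf n(w\in e)=1/N$.

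Constructing the walk from one Poisson clock per directed edge, as in [BRZ, Lemma 3.1], gives two standard properties.

**Branching.** A level-$k$ vertex, its parent and its descendants span a copy of $\mathcal T_{L-k}$. These $2^k$ *level-$k$ subtrees* are edge-disjoint. Their excursion processes, each indexed by local time at its own root, are i.i.d. They are independent of the local times and crossing numbers within the levels above $k$.

**Ray–Knight.** Suppose a vertex has local time $\ell$. Independently for each child, the number of crossings towards that child is Poisson$(\ell)$, and the child's local time is a sum of that many standard exponentials. Along a ray, $\sqrt{2\ell}$ is a Bessel process $B$ of dimension $0$ observed at integer times.

The process $B$ is Brownian motion with drift $-1/(2B)$, absorbed at $0$. We recall three facts about it (see [RY, Chapter XI] and [BRZ, Section 2]). Its kernel is
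$$p_t(a,db)=e^{-a^2/2t}\delta_0(db)+\frac at\,e^{-(a^2+b^2)/2t}I_1(ab/t)\,db .$$
On paths avoiding $0$, its density with respect to Wiener measure is $(B_0/B_t)^{1/2}\exp(-\frac38\int_0^tB_r^{-2}dr)$. Finally,
$$E_a\,e^{\lambda B_t^2/2}=\exp\frac{\lambda a^2}{2(1-\lambda t)}\qquad(\lambda t<1).\tag{7}$$

### 3.2 Exact asymptotics

Define $q_N$ and $v_N$ by
$$q_N(y)=P(U_{N-1}>y^2/2)=2^{N-1}e^{-y^2/2N}\,v_N(y/N).$$
By symmetry, $v_N(y/N)=E[\,1/|\mathcal U_u|\mid w\in\mathcal U_u]$ with $u=y^2/2$. The conditioning simply deletes the excursions that visit $w$. So $v_N$ is nondecreasing, with values in $(0,1]$. Also, $P(U_L>u)$ is smooth in $u$, being a Poisson mixture.

**Proposition 5.** There are a continuous $\theta:(0,\infty)\to(0,1)$ and $\alpha\in(0,\infty)$, with $\theta(d)\sim\alpha d$ as $d\downarrow0$, such that
$$v_N(m_N/N+d)\sim\theta(d)$$
whenever $Nd\to\infty$ with $d$ bounded.

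*Proof.* **Step 1: time inversion.** The two properties above give
$$q_{n+1}(y)=\int p_1(y,dz)\,\big(2q_n(z)-q_n(z)^2\big).$$
With $y=(n+1)a$ and $z=nb$, the formula for the kernel shows that
$$p_1(y,dz)\,e^{y^2/(2(n+1))-z^2/(2n)}=p_{1/n-1/(n+1)}(a,db).$$
Put $\phi_n(b)=1-\frac12q_n(nb)\in[\frac12,1]$. Since $v_1=1$, iteration yields
$$v_N(a)=E[\Pi\mid B_{1/N}=a],\qquad\Pi=\prod_{n=1}^{N-1}\phi_n(B_{1/n}).\tag{8}$$
Define
$$\theta(d)=E\Big[\prod_{n\ge1}\phi_n(B_{1/n})\,\Big|\,B_0=c+d\Big].$$

Suppose first that $d\to d_0>0$, so that $a=m_N/N+d\to c+d_0$. For large $n_1$, with probability close to one, $B$ stays above $c+d_0/2$ until time $1/n_1$. On this event,
$$1-\phi_n(B_{1/n})\le2^ne^{-n(c+d_0/2)^2/2}\qquad(n\ge n_1),$$
which decays geometrically. The first $n_1$ factors converge jointly in law. Hence $v_N(a)\to\theta(d_0)\in(0,1)$. The same argument shows that $\theta$ is continuous.

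By passing to subsequences, it remains to show that $v_N(m_N/N+d)/d$ has a limit $\alpha\in(0,\infty)$ as $d\to0$ and $Nd\to\infty$. This also implies $\theta(d)\sim\alpha d$.

**Step 2: change of measure.** Let $\gamma(t)=c+c^{-1}t\log t$. Then $\gamma(1/n)=m_n/n$, and $\gamma\ge4/5$ on $[0,1]$. Start $B$ at time $1/N$ from $a=\gamma(1/N)+d$, where $0<d\le1$. Let $\tau$ be the first time that $B$ meets $\gamma$.

Let $\beta$ be a three-dimensional Brownian motion from $0$, and put $R_t=|(d,0,0)+\beta_{t-1/N}|$. Apply the density of $B$, the Cameron–Martin formula and the Bessel-3 transform of killed Brownian motion. For $1/N<t\le1$ and nonnegative functionals $\Phi$ of the path up to time $t$, this gives
$$E[\Phi(B);\tau>t]=d\,E[\Phi(\gamma+R)\,\Gamma_t/R_t].\tag{9}$$
After integrating $\int\gamma'\,dR$ by parts, the weight is
$$\Gamma_t=\sqrt{\frac a{\gamma(t)+R_t}}\exp\Big\{-\gamma'(t)(R_t-d)+\int_{1/N}^t\Big(\frac{R_r-d}{cr}-\frac{\gamma'(r)^2}2-\frac3{8(\gamma(r)+R_r)^2}\Big)dr\Big\}.$$

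The variable $H=\sup_{r\le1}r^{-1/4}|\beta_r|$ has Gaussian tails, and $|R_r-d|\le Hr^{1/4}$. Thus $\Gamma_t\le Ke^{KH}$. Also $ER_t^{-p}\le K_p(t-1/N)^{-p/2}$ for $0<p<3$. By (9) and Cauchy–Schwarz,
$$P(\tau>t)\le Kd\,(t-1/N)^{-1/2}.\tag{10}$$

**Step 3: paths that meet the curve.** Let $\delta=1/n_0$, with $1\le n_0<N$. Suppose $\tau\in(\frac1{n+1},\frac1n]$ with $n\ge n_0$. Given the path up to time $1/n$, the mean of $\Pi$ is at most $v_n(B_{1/n})$. Since $q_n\le1$, this is at most $2^{1-n}e^{nB_{1/n}^2/2}$. By (7), the mean of $\Pi$ given the path up to time $\tau$ is therefore at most
$$2^{1-n}e^{\gamma(\tau)^2/2\tau}=2^{1-n+1/\tau}\,\tau\,e^{\tau\log^2\tau/(2c^2)}\le K\tau .$$
Integrating (10), we obtain
$$0\le v_N(a)-E[\Pi;\tau>\delta]\le K\,E[\tau\wedge\delta]\le K\big(1/N+d\sqrt\delta\big),\tag{11}$$
with $K$ independent of $\delta$.

Taking $\delta=1$ and using (10) gives $v_N(a)\le K(1/N+d)$. This bound is trivial when $N=1$ or $d>1$. Since $2^ne^{-m_n^2/2n}\le n$, we deduce that for all $n\ge1$ and $z\ge0$,
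$$q_n(m_n+z)\le K(1+z)e^{-\gamma(1/n)z}\le Ke^{-z/2}.\tag{12}$$

**Step 4: the remaining paths.** Fix $\delta$, and let $d\to0$ and $Nd\to\infty$. By (8) and (9),
$$\frac{E[\Pi;\tau>\delta]}d=E\Big[v_{n_0}(\gamma(\delta)+R_\delta)\,\frac{\Gamma_\delta}{R_\delta}\prod_{n=n_0}^{N-1}\phi_n\big(\gamma(1/n)+R_{1/n}\big)\Big].\tag{13}$$

By (12), the $n$-th factor of the product differs from $1$ by at most $Ke^{-nR_{1/n}/2}$. The variable $nR_{1/n}$ is the norm of a three-dimensional Gaussian vector with coordinate variance $n(N-n)/N$. Hence
$$Ee^{-nR_{1/n}/2}\le K\min(n,N-n)^{-3/2}.$$
When $N-n$ is fixed, this expectation tends to $0$, because $Nd\to\infty$. Therefore
$$\lim_{n_1\to\infty}\limsup\sum_{n_1\le n<N}Ee^{-nR_{1/n}/2}=0.$$

So the product in (13) converges in probability to the infinite product in which $R$ is replaced by $|\beta|$. That product is a.s. positive, since $\sum_n Ee^{-n|\beta_{1/n}|/2}<\infty$ and all factors are at least $\frac12$. The other factors in (13) converge a.s. to positive limits, and their product is uniformly integrable by Step 2.

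Thus (13) tends to some $\alpha_\delta\in(0,\infty)$. By (11),
$$\alpha_\delta\le\liminf v_N(a)/d\le\limsup v_N(a)/d\le\alpha_\delta+K\sqrt\delta .$$
Letting $\delta\to0$ shows that the limit exists. Any single value of $\delta$ shows that it is positive and finite. ∎

## 4. Proof of Theorem 3

Let $M=2^{L+2}$. Let $S$ be the length of an excursion, and let $S^*$ have the law of $S$ given that the excursion visits $w$.

**Lemma 6.** We have $ES=M-2$, $ES^2\sim4M^2$ and $ES^*\sim4M$. The variables $S/M$ and $S^*/M$ have exponential tails, uniformly in $L$.

*Proof.* The mean time to move from a vertex of height $j$ to its parent is $2^{j+2}-3$. So the mean hitting time $h(z)$ of $\rho$ from any vertex $z$ is at most $2M$. By the Markov property, these hitting times have uniform exponential tails on scale $M$. Moreover $h(z)\sim2M$ for vertices of height at most $L/2$, and these carry a fraction $1-o(1)$ of the total degree.

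An excursion visits $z\ne\rho$ on average $\deg z$ times. Hence $ES=M-2$, and
$$E[S(S-1)/2]=\sum_{z\ne\rho}h(z)\deg z\sim2M^2.$$

Now condition on visiting $w$. The part of the excursion after the first visit to $w$ is a hitting time of $\rho$, of mean $\sim2M$. By time reversal, the part before the first visit has the same length in law as the part after the last visit, so it is stochastically smaller. This proves the tail bound.

Suppose $z$ branches from the path $[\rho,w]$ at distance $j\le L$ from $\rho$. By gambler's ruin, the conditioned excursion visits $z$ on average $j(1-j/N)\deg z$ times before reaching $w$. Such vertices have total degree $2^{-j}M$. So the first part has mean $M\sum_{j=1}^L2^{-j}j(1-j/N)\sim2M$. ∎

Put $u_0=(m_L+x)^2/2$ and $t=Mu_0$, so that $\{Y_L>x\}=\{C_L>t\}$. Passing to a subsequence, assume that $u_0/N^2\to b\in(0,\infty)$. Write
$$Q(u)=P(U_L>u)=2^Le^{-u/N}V(u),\qquad P_u=P(\,\cdot\mid U_L>u),\qquad u=u_0+rN .$$
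For bounded $r$ we have $\sqrt{2u}=m_N+x+O(1)$. So Proposition 5 gives, uniformly for bounded $r$,
$$V(u)\sim\theta(x/L),\qquad Q(u)\sim e^{-r}Q(u_0).\tag{14}$$

**The last excursion.** The density of $U_L$ is $-Q'(u)=Q(u)\,E_u\,\mathbf n(e\supset\mathcal U_u)$. Hence
$$\epsilon(u):=E_u\big[1-N\mathbf n(e\supset\mathcal U_u)\big]=NV'(u)/V(u).$$
The quantity inside the expectation lies in $[0,1]$. By (14), for each fixed $A$,
$$\int_{-A}^A\epsilon(u)\,dr=\log\frac{V(u_0+AN)}{V(u_0-AN)}\longrightarrow0.\tag{15}$$

The cover time falls within the excursion at local time $U_L$, and this excursion must visit every remaining leaf. The Mecke formula [LP, Theorem 4.1] therefore gives
$$P(C_L>t)\ge\int_{-A}^AQ(u)\big[P_u(D(u)>t)-\epsilon(u)\big]\,dr,\tag{16}$$
$$P(C_L>t)\le\int_{-u_0/N}^AQ(u)\,P_u(D(u)+S^*>t)\,dr+Q(u_0+AN),\tag{17}$$
where $S^*$ is independent of $D(u)$.

**The conditional law of $D(u)$.** Let $D^\circ(u)$ be the total length of those excursions up to local time $u$ that avoid $w$. We claim that for all $y$,
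$$P(D^\circ(u)>y)\le P_u(D(u)>y)\le P(D(u)>y).\tag{18}$$
The second inequality is the Harris–FKG inequality for Poisson processes [LP, Theorem 20.4]. For the first, symmetry gives
$$P(D(u)>y,\,U_L>u)=2^Le^{-u/N}E\big[\mathbf 1_{\{D(u)>y\}}/|\mathcal U_u|\ \big|\ w\in\mathcal U_u\big].$$
Both $\mathbf 1_{\{D(u)>y\}}$ and $1/|\mathcal U_u|$ are increasing functions of the Poisson process of excursions avoiding $w$. So Harris–FKG applies again.

The first inequality in (18) is nearly an equality. By the Mecke formula, $E_uD(u)=u\,E_u\,\mathbf n(S;e\not\supset\mathcal U_u)$. For any $w'\in\mathcal U_u$, Cauchy–Schwarz and Lemma 6 give
$$\mathbf n(S;e\not\supset\mathcal U_u)-\mathbf n(S;w'\notin e)=\mathbf n(S;\,w'\in e,\ e\not\supset\mathcal U_u)\le\frac{KM}N\sqrt{1-N\mathbf n(e\supset\mathcal U_u)} .$$
Since $u=O(N^2)$, it follows that $E_uD(u)-ED^\circ(u)\le KMN\sqrt{\epsilon(u)}$. By (18), the two laws can be coupled at $L^1$ distance at most $KMN\sqrt{\epsilon(u)}$.

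By Lemma 6, the compound Poisson variable $D^\circ(u)$ has mean $uM\big(1-(4+o(1))/N\big)$ and variance $\sim4uM^2$. Lyapunov's central limit theorem gives
$$\frac{D^\circ(u)-t}{MN}\Rightarrow r-4b+2\sqrt b\,G,$$
with $G$ standard Gaussian. By (15) and the coupling, the conditional probabilities in (16) and (17) both converge, in measure on $[-A,A]$, to $P(r>4b-2\sqrt b\,G)$.

**Conclusion.** For $r<0$ we have $Q(u)\le e^{|r|}Q(u_0)$, since $V$ is nondecreasing. By (18), Lemma 6 and Chernoff's bound with parameter $2/(MN)$,
$$P_u(D(u)+S^*>t)\le K\exp\big(2u/N+Ku/N^2-2u_0/N\big)\le Ke^{-2|r|}.$$
So the range $r<-A$ and the last term in (17) together contribute $O(e^{-A})Q(u_0)$. Letting $A\to\infty$,
$$\frac{P(C_L>t)}{Q(u_0)}\longrightarrow\int_{\mathbb R}e^{-r}P(r>4b-2\sqrt b\,G)\,dr=Ee^{-4b+2\sqrt b\,G}=e^{-2b}.$$
Finally, $u_0/N+2b=u_0/(L-1)+o(1)$. Together with (14), this proves the first formula of Theorem 3. The second follows by expanding the square and using $e^{-c^2/2}=\frac12$. ∎

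## 5. Proof of Theorem 2

We first need rough bounds that are uniform in the depth.

**Lemma 7.** For $n\ge1$, $z\ge1$ and $0\le s\le m_n$,
$$P\big(\sqrt{2U_n}\le m_n-z\big)\le Ke^{-\kappa z^{3/2}},\qquad P\big(C_n\le2^{n+1}s^2,\ \sqrt{2U_n}>s+z\big)\le e^{-\kappa z^2}.$$
Consequently, $Ee^{-hY_n}\to Ee^{-hY}=he^{\Lambda(h)}$ for every $h>0$.

*Proof.* By Proposition 5, $\liminf_Nq_N(m_N+x_0)>0$ for some large fixed $x_0$. As $m_n$ is increasing, $p:=\inf_nP(\sqrt{2U_n}>m_n)>0$.

For the first bound, we may assume that $z$ is large and $z\le m_n$. Put $k=\lfloor\sqrt z\rfloor$, so that $k<n$ and $m_{n-k}\ge m_n-z/2$. Run the walk to local time $(m_n-z)^2/2$.

The Bessel drift is negative. So at the root of a given level-$k$ subtree, $\sqrt{2\ell}$ exceeds $m_n-z/2$ with probability at most $e^{-z^2/8k}$. If this happens at no such root, the subtrees are covered independently, each with probability at most $1-p$. The probability of covering is therefore at most
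$$2^ke^{-z^2/8k}+(1-p)^{2^k}\le Ke^{-\kappa z^{3/2}}.$$

For the second bound, put $u=(s+z)^2/2$ and $M=2^{n+2}$. The event implies $D(u)\le Ms^2/2$. Since $s\le M/4$ and $M\ge8$,
$$ED(u)-Ms^2/2\ge(s+z)(Mz/2-s-z)\ge(s+z)Mz/8 .$$
Now apply $P(D(u)\le ED(u)-y)\le\exp(-y^2/(2uES^2))$, which holds for compound Poisson sums with nonnegative jumps.

Taking $s=m_n-2z$ in the two bounds gives $P(Y_n\le-2z)\le Ke^{-\kappa z^{3/2}}$. This provides the uniform integrability needed for the last claim. ∎

Let $\min(x,s)\to\infty$, and write $\pi_L=P(C_L\le2^{L+1}s^2)$. Fix a large $A$, and let $n$ be minimal with $m_n-s\ge A$. Then $n\to\infty$ and $s\sim cn$, and eventually $k:=L-n\ge0$. Passing to a subsequence, assume that $m_n-s\to a\in[A,A+c]$. Then
$$W\big(x+c^{-1}\log(cL/s)\big)=W(ck+a+o(1))\sim2^kW(a).\tag{19}$$

**Upper bound on $\pi_L$.** For each level-$k$ subtree, count the steps along its edges until it is covered. By the branching property, these counts are i.i.d. copies $C_n^{(i)}$ of $C_n$, and their sum is at most $C_L$.

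By Cauchy–Schwarz, $C_L\le2^{L+1}s^2$ forces the average of the corresponding $Y_n^{(i)}$ to be at most $s-m_n$. Hence, for $h>0$,
$$\pi_L\le\big(e^{-h(m_n-s)}Ee^{-hY_n}\big)^{2^k}.$$
Choose $h=W'(a)$. Then $\log h=O(A)$, and $ha-\Lambda(h)=W(a)+O(1)$ by (6). Lemma 7 gives
$$\liminf\,(-2^{-k}\log \pi_L)\ge W(a)-KA.\tag{20}$$

**Lower bound on $\pi_L$.** Fix $\varepsilon\in(0,1)$, and put $\zeta=\varepsilon/24$, $J=W(a)$ and $M=2^{n+2}$. Constants below do not depend on $A$ or $\varepsilon$, and $n$ is taken large after these are fixed.

We first work on $\mathcal T_n$. The event $\mathcal E=\{C_n\le2^{n+1}(s-\varepsilon)^2\}$ has probability tending to $p_0=f(a+\varepsilon)$. By Theorem 1, $p_0\ge e^{-KJ}$. For large $A$, Lemma 7 with $z=J$ therefore gives
$$P\big(\mathcal E,\ |\sqrt{2U_n}-s|\le J\big)\ge p_0/2 .$$
By the pigeonhole principle, there is $y$ with $|y-s|\le J+1$ such that
$$P\big(\mathcal E,\ y-\zeta\le\sqrt{2U_n}\le y\big)\ge\kappa\varepsilon p_0/J .$$

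On this event, consider the number of steps from the cover time until local time $(y+\zeta)^2/2$ at the root. By the strong Markov property, its conditional mean is at most $2M+2M\zeta y\le3M\zeta s$. With conditional probability at least $\frac12$, it is at most $6M\zeta s$. Since $(s-\varepsilon)^2+12\zeta s\le s^2-\varepsilon s$, we obtain
$$P\Big(U_n\le \tfrac{y^2}2,\ \ D\big(\tfrac{(y+\zeta)^2}2\big)\le2^{n+1}(s^2-\varepsilon s)\Big)\ge\kappa\varepsilon p_0/J.\tag{21}$$

Now run the walk on $\mathcal T_L$ to local time $y^2/2$. There are $2^k-1$ edges outside the level-$k$ subtrees. For each of them, from the top down, require that:

* the edge is crossed at most $2s^2$ times in total, and
* its lower endpoint has $\sqrt{2\ell}\in[y,y+\zeta]$.

Given that its upper endpoint has $\sqrt{2\ell}\in[y,y+\zeta]$, this has probability at least $\kappa\varepsilon$. Indeed, the Bessel increment converges to a standard Gaussian as $y\to\infty$, and the number of downward crossings is Poisson with mean $\sim s^2/2$.

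Independently, require the event in (21) for the excursion process of every level-$k$ subtree. Then the whole tree is covered, in at most
$$2^{L+1}(s^2-\varepsilon s)+2^{k+1}s^2\le2^{L+1}s^2$$
steps. Thus $\pi_L\ge(\kappa\varepsilon^2p_0/J)^{2^k}$, and Theorem 1 gives
$$\limsup\,(-2^{-k}\log \pi_L)\le W(a+\varepsilon)+KA+2\log(1/\varepsilon).\tag{22}$$

**Conclusion.** The function $W'/W$ is continuous and periodic, so $W(a+\varepsilon)\le e^{K\varepsilon}W(a)$. Also $W(a)\asymp e^{cA/2}$. Divide (20) and (22) by $W(a)$ and use (19). Letting $A\to\infty$ and then $\varepsilon\to0$ proves the first assertion of Theorem 2.

For the second assertion, note that
$$W\big(x+c^{-1}\log(cL/s)\big)=W\big(cL-s-c^{-1}\log(s/c)\big)\asymp2^Ls^{-1/2}e^{-cs/2}.$$
So it holds for $A_0\le s\le m_L-A_0$, for some large constant $A_0$. For $m_L-A_0\le s\le m_L$, both sides have order one, because $Y_L\Rightarrow Y$ and $0<f<1$.

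For $\sqrt2\le s\le A_0$, monotonicity in $s$ gives $-\log \pi_L\ge\kappa2^L$. A depth-first traversal has fewer than $2^{L+2}$ steps and probability at least $3^{-2^{L+2}}$, which gives the matching upper bound. ∎
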